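\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\eps}{\varepsilon}

\title[The Caffarelli-Kohn-Nirenberg inequality for arbitrary norms]{The symmetry range of the Caffarelli-Kohn-Nirenberg inequality for arbitrary norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Caffarelli-Kohn-Nirenberg inequality for an arbitrary norm on $\R^d$. In the Euclidean case, radial functions are optimal exactly under the Felli-Schneider condition $\alpha^2(n-1)\le d-1$. We prove that they are optimal for every norm if $d-1$ is replaced by an absolute constant, and that no bound growing with $d$ is possible. For each smooth norm, the exact threshold converges, as $n\to\infty$, to the logarithmic Sobolev constant of the Hilbert operator of the unit ball. The infimum of this constant over all norms tends to $2e$ as $d\to\infty$.
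\end{abstract}

\maketitle

\section{Introduction}
In \cite{DEL}, Dolbeault, Esteban and Loss decided, for $p=2$, when radial functions give the optimal constant in the inequality of Caffarelli, Kohn and Nirenberg \cite{CKN}
\begin{equation}\label{eucl}
\left(\int_{\R^d}\frac{|u|^q}{|x|^{bq}}\,dx\right)^{p/q}\le C\int_{\R^d}\frac{|\nabla u|^p}{|x|^{ap}}\,dx .
\end{equation}
We describe the exponents by an artificial dimension $n$ and a parameter $\alpha$:
\begin{equation}\label{param}
\begin{gathered}
n\ge d\ge2,\qquad 1\le p<n,\qquad \alpha>0,\\
q=\frac{np}{n-p},\qquad ap=d-p-\alpha(n-p),\qquad bq=d-\alpha n .
\end{gathered}
\end{equation}
For $p<d$ this is the usual range $a<\frac{d-p}{p}$, $0\le b-a<1$. The answer is the Felli-Schneider condition
\begin{equation}\label{FS}
\alpha^2(n-1)\le d-1 .
\end{equation}
It expresses the linear stability of the radial optimizer, as found by Felli and Schneider \cite{FS} for $p=2$ and by Caldiroli and Musina \cite{CM} for general $p$. The number $d-1$ is the spectral gap of the sphere. Very recently, Fan, Li and Zhang \cite{FLZ} proved that \eqref{FS} is the exact condition for all $1<p<d$, by establishing an isoperimetric inequality conjectured in \cite{ABCMP}.

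The sharp Sobolev inequality does not depend on the Euclidean structure: it holds for any norm, with optimizers that are functions of the norm \cite{AFTL}. It is natural to ask how much of the picture above survives in this generality. Let $K\subset\R^d$ be an origin-symmetric convex body, $\|\cdot\|$ the norm with unit ball $K$, and $H$ the dual norm, that is, the support function of $K$. We study
\begin{equation}\label{ckn}
\left(\int_{\R^d}\frac{|u|^q}{\|x\|^{bq}}\,dx\right)^{p/q}\le C\int_{\R^d}\frac{H(\nabla u)^p}{\|x\|^{ap}}\,dx
\end{equation}
for Lipschitz functions with compact support in $\R^d\setminus\{0\}$, and we call \emph{radial} the functions of $\|x\|$. In the linearized problem, the Laplacian of the sphere is replaced by the operator that Hilbert introduced to prove the Brunn-Minkowski inequality. Its spectral gap is $d-1$ for every smooth $K$, which suggests that \eqref{FS} should again be the answer. We show that it is not, and we find what replaces it.

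Let us recall what is known about \eqref{ckn}. Kristály and Ohta \cite{KO} obtained the sharp constant for $p=2$ and $a=0$. Lam and Lu \cite{LL} treated nonnegative $a$ by a radial change of variables, and considered arbitrary norms as well. Further references, including work of Shen on Finsler norms, are given in \cite{Wei}. Symmetrization and the radial change of variables reach the range $\alpha\le\frac{d-1}{n-1}$, which contains $a\ge0$ (see Lemma \ref{reduction}). This is $\alpha=O(1/n)$, whereas \eqref{FS} allows $\alpha$ of order $n^{-1/2}$. We know of no result for general norms that reaches the latter order.

The Euclidean proofs integrate Bochner's formula on the sphere, so that an integral inequality on the sphere replaces a pointwise curvature bound. We also work with integral inequalities on the unit sphere $\partial K$. Since Bochner's formula is not available in this form, we derive them from Wulff's inequality and from the Alexandrov-Bakelman-Pucci (ABP) method. This method was brought to isoperimetric problems by Cabré \cite{Cab}. Sobolev inequalities for the related linearized Monge-Ampère operator go back to Tian and Wang \cite{TW}.

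We need some notation. Let $C_{opt}$ be the optimal constant in \eqref{ckn} and $C_{rad}$ the optimal constant among radial functions. We say that \emph{symmetry holds} if $C_{opt}=C_{rad}$. By Bliss's inequality \cite{Bliss}, for $p>1$ and $p'=\frac p{p-1}$,
\begin{equation}\label{crad}
C_{rad}=\frac{\alpha^{-p(n-1)/n}}{n}\left(\frac{p-1}{n-p}\right)^{p-1}\left[\frac{d|K|}{p'}\,B\Big(\frac n{p'},\frac np\Big)\right]^{-p/n},
\end{equation}
and it is reached by $(1+\|x\|^{\alpha p'})^{-(n-p)/p}$. For $p=1$ one has $C_{rad}=(\alpha n)^{-(n-1)/n}(d|K|)^{-1/n}$. Our first result concerns all norms at once.

\begin{theorem}\label{thmA}
There is an absolute constant $c>0$ such that, for every origin-symmetric convex body $K\subset\R^d$ and all parameters \eqref{param} with
\[
\alpha^2(n-1)\le c,
\]
the optimal constant in \eqref{ckn} is $C_{rad}$.
\end{theorem}

We call $K$ \emph{smooth} if its boundary is $C^\infty$ with positive curvature. In that case, by Lemma \ref{monotone}, there is a threshold $\sigma_K(p,n)$ such that symmetry holds if and only if $\alpha^2(n-1)\le\sigma_K(p,n)$. Let $\mu$ be the cone probability measure on $\partial K$. For a function $\varphi$ on $\partial K$, extended $0$-homogeneously, set
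\[
\mathcal E(\varphi):=\int_{\partial K}\nabla\varphi\cdot\nabla^2H(\xi)\nabla\varphi\,d\mu,\qquad \xi:=\nabla\|\cdot\| .
\]
This is the Dirichlet form of the Hilbert operator. Its logarithmic Sobolev constant $\varrho(K)$ is the largest number such that, for all smooth $\varphi$,
\begin{equation}\label{lsi}
\varrho(K)\Ent(\varphi^2)\le2\,\mathcal E(\varphi),\qquad \Ent(g):=\int g\log\frac{g}{\int g\,d\mu}\,d\mu .
\end{equation}
One has $0<\varrho(K)\le d-1$, and the Euclidean ball gives $d-1$ \cite{MW}.

\begin{theorem}\label{thmB}
For every smooth $K$ and every $p\ge1$,
\[
\lim_{n\to\infty}\sigma_K(p,n)=\varrho(K).
\]
\end{theorem}

\begin{theorem}\label{thmC}
Let $\varrho_d$ be the infimum of $\varrho(K)$ over smooth origin-symmetric bodies in $\R^d$. Then $\varrho_d<d-1$ for every $d\ge3$, and
\[
\lim_{d\to\infty}\varrho_d=2e .
\]
\end{theorem}

A few comments are in order. Theorem \ref{thmA} needs no regularity of the norm, and it goes beyond the range $\alpha\le\frac{d-1}{n-1}$ as soon as $n-1>(d-1)^2/c$. The logarithmic Sobolev inequality on the round sphere was observed in \cite{FLZ} to be a limit of the Euclidean result. There its constant equals the spectral gap, so the two quantities cannot be told apart. Theorem \ref{thmB} shows that the first one is what governs symmetry for large $n$. We do not compute $\sigma_K(p,n)$ at finite $n$, nor the best value of $c$. We also leave open whether \eqref{FS} suffices for all planar norms when $p>1$.

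\begin{corollary}\label{cor}
\begin{enumerate}
\item[(i)] Let $d\ge3$ and $p\ge1$, or let $d=2$ and $p=1$. There are a smooth $K$ and parameters with $\alpha^2(n-1)<d-1$ for which $C_{opt}>C_{rad}$.
\item[(ii)] Let $c_d$ be the largest number such that $\alpha^2(n-1)\le c_d$ implies symmetry for every norm on $\R^d$ and all $n,p$. Then $c_d$ lies between two positive absolute constants, and $\limsup_{d\to\infty}c_d\le2e$.
\end{enumerate}
\end{corollary}
\begin{proof}
For $d\ge3$, choose $K$ with $\varrho(K)<d-1$ and apply Theorem \ref{thmB}. The planar case is treated in paragraph \ref{plane}. Theorems \ref{thmA} and \ref{thmB} give $c\le c_d\le\varrho_d$, and Theorem \ref{thmC} yields (ii).
\end{proof}

Section \ref{sec2} sets up the geometry, reduces the problem to an isoperimetric inequality and proves the estimates on its deficit. Theorem \ref{thmA} is proved in Section \ref{sec3}, and Theorems \ref{thmB} and \ref{thmC} in Section \ref{sec4}. The Appendix contains the ABP lemma and the planar example.

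\section{Geometric setting and perimeter estimates}\label{sec2}
In this section $K$ is smooth. Dilating $K$ changes neither $C_{opt}/C_{rad}$ nor $\varrho(K)$, so we assume $|K|=1$. From now on, $C$ denotes absolute constants.

\subsection{Polar coordinates and the Hilbert operator}
Write $x=r\theta$ with $r=\|x\|$ and $\theta\in\partial K$, so that $dx=d\,r^{d-1}dr\,d\mu(\theta)$. We have $\xi\cdot\theta=H(\xi)=1$ and $\nabla H(\xi)=\theta$. On vectors tangent to $\partial K$ at $\theta$, consider the metric $|Y|_K^2:=Y\cdot\nabla^2\|\cdot\|(\theta)Y$. The corresponding gradient is $\nabla_K\varphi=\nabla^2H(\xi)\nabla\varphi$, and $\mathcal E(\varphi)=\int|\nabla_K\varphi|_K^2d\mu$. The Hilbert operator is $\Delta_K:=\dv_\mu\nabla_K$, where $\dv_\mu$ is the divergence on $\partial K$ with respect to $\mu$. We refer to \cite{KM,Mil} for this operator and to \cite{Sch} for convex geometry.

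If a function $\psi$ and a tangent field $Y$ are extended $0$-homogeneously, integration in polar coordinates gives
\begin{equation}\label{div}
\dv(\psi\theta+Y)=r^{-1}\big((d-1)\psi+\dv_\mu Y\big).
\end{equation}
For a $1$-homogeneous function $w$ and a unit vector $\nu$, let $R_w$ be the restriction of $\nabla^2w(\nu)$ to $\nu^\perp$. If $\varphi=w(\xi)$, then $\nabla w(\xi)=\varphi\theta+\nabla_K\varphi$. Hence \eqref{div} gives, with $\nu=\xi/|\xi|$,
\begin{equation}\label{trace}
\Delta_K\varphi+(d-1)\varphi=\tr(R_H^{-1}R_w).
\end{equation}
Multiplying by $\varphi$ and integrating, we get
\begin{equation}\label{mixed}
\mathcal E(\varphi)=(d-1)\left(\int\varphi^2d\mu-\frac{V(w,w,K,\dots,K)}{|K|}\right),
\end{equation}
where $V$ is the mixed volume. By approximation, \eqref{mixed} holds when $w$ is a difference of support functions. Minkowski's second inequality is then Hilbert's spectral gap inequality
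\begin{equation}\label{gap}
(d-1)\Var(\varphi)\le\mathcal E(\varphi),
\end{equation}
with equality for linear $w$.

\subsection{Reduction to an isoperimetric inequality}
The two lemmas of this paragraph adapt known Euclidean arguments; see \cite{LL,ABCMP,FLZ}.

\begin{lemma}\label{monotone}
For fixed $K,p,n$, if symmetry holds for some $\alpha$, then it holds for all smaller $\alpha$. The set of such $\alpha$ is closed in $(0,\infty)$.
\end{lemma}
\begin{proof}
Write $u(r\theta)=w(\alpha\log r,\theta)$. Up to a factor independent of $u$, the quotient of the right side of \eqref{ckn} by its left side is
\[
\iint H\big(\partial_tw\,\xi+\alpha^{-1}\nabla_\theta w\big)^pe^{(n-p)t}dt\,d\mu\ \Big/\ \Big(\iint|w|^qe^{nt}dt\,d\mu\Big)^{p/q},
\]
where $\nabla_\theta w\cdot\theta=0$. If $\eta\cdot\theta=0$, the convex function $s\mapsto H(\tau\xi+s\eta)$ is at least $|(\tau\xi+s\eta)\cdot\theta|=|\tau|$, which is its value at $s=0$. So it is nondecreasing for $s\ge0$. The quotient is therefore continuous and nonincreasing in $\alpha$, and it does not depend on $\alpha$ for radial functions.
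\end{proof}

\begin{remark}
The function $s\mapsto H(\tau\xi+s\eta)$ is strictly increasing for $s\geq0$ when $\eta\ne0$. Thus, if $p>1$ and $\alpha^2(n-1)<\sigma_K(p,n)$, every optimizer in the completion of our class of functions is radial.
\end{remark}

Set
\[
M:=\alpha(n-1),\qquad\eps:=\frac1{n-1},\qquad k:=M-d+1,\qquad l:=\alpha n-d,
\]
and note that $\eps M^2=\alpha^2(n-1)$ and $\eps\le\frac1{d-1}$. We call \emph{admissible} a nonempty bounded open set $E$ with smooth boundary and $0\notin\overline E$. With $\nu$ its outer normal, define
\[
\mathcal P:=\frac1d\int_{\partial E}H(\nu)\,r^k\,d\Hd,\qquad\mathcal V:=\frac{\alpha n}d\int_Er^l\,dx .
\]
Both quantities equal $1$ for the set $K$. We write $P(F)=\int_{\partial^*F}H(\nu)\,d\Hd$ for the unweighted perimeter. Wulff's inequality \cite{Maggi} states that $P(F)\ge d|F|^{1-1/d}$.

\begin{lemma}\label{reduction}
If every admissible set satisfies
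\begin{equation}\label{iso}
\mathcal P\ge\mathcal V^{1/(1+\eps)},
\end{equation}
then symmetry holds for all $p\in[1,n)$. In particular, it holds if $M\le d-1$.
\end{lemma}
\begin{proof}
By density, take $u\in C_c^\infty(\R^d\setminus\{0\})$. Almost all nonempty sets $\{|u|>t\}$, $t>0$, are admissible. Let $u^*$ be the radial nonincreasing function equimeasurable with $|u|$ for the measure $r^ldx=r^{-bq}dx$. Since $-ap=p(k-l)+l$, the energy in \eqref{ckn} is $\int(r^{k-l}H(\nabla u))^pr^ldx$. The coarea formula, Hölder's inequality and \eqref{iso} show, as in \cite{Tal}, that passing to $u^*$ does not increase it. Cutting $u^*$ off at distance $\delta$ from the origin costs $O(\delta^{\alpha(n-p)})$. This proves the first claim.

If $M=d-1$, then $k=0$ and $l\le0$. Among sets of given volume, dilates of $K$ then minimize $\mathcal P$ and maximize $\mathcal V$, so \eqref{iso} holds. Lemma \ref{monotone} covers $M<d-1$.
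\end{proof}

\subsection{Integrated bounds on the deficit}
Assume now $M>d-1$, that is $k>0$, and fix an admissible set $E$. We use $z=r^M$ as radial variable, and define
\begin{gather*}
f(\theta):=\sup\big(\{0\}\cup\{r^M:r\theta\in E\}\big),\\
v(z):=\mu\{\theta:z^{1/M}\theta\in E\},\qquad\bar v(z):=\mu\{f>z\}.
\end{gather*}
The function $f$ is lower semicontinuous and $v\le\bar v$. Since \eqref{iso} is invariant under dilations, we normalize $E$ by
\[
\int f\,d\mu=\int_0^\infty\bar v\,dz=1 .
\]
The quantity $H(\nu)-\theta\cdot\nu$ is nonnegative, and it vanishes on the boundaries of dilates of $K$. We measure the deficit of $E$ by
\[
T(z):=\frac1d\int_{\partial E\cap\{r^M\ge z\}}\big(H(\nu)-\theta\cdot\nu\big)r^{1-d}\,d\Hd,\qquad\mathcal D:=\int_0^\infty T\,dz .
\]
The divergence theorem for $r^k\theta$ and polar coordinates give
\begin{equation}\label{PV}
\mathcal P=\int_0^\infty v\,dz+\mathcal D,\qquad\mathcal V=(1+\eps)\int_0^\infty v\,z^\eps\,dz .
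\end{equation}
For a bounded set $F$ of finite perimeter we also write
\[
\df(F):=\int_{\partial^*F}\big(H(\nu)-\theta\cdot\nu\big)d\Hd=P(F)-\int_F\frac{d-1}r\,dx\ge0 .
\]

Let $\partial_-E$ be the part of $\partial E$ where $\theta\cdot\nu\le0$. A ray that is outside $E$ at level $z$ and meets $E$ further out must cross $\partial_-E$. So the area formula for $x\mapsto\theta$ gives
\begin{equation}\label{entry}
\bar v(z)-v(z)\le\frac1d\int_{\partial_-E\cap\{r^M\ge z\}}|\theta\cdot\nu|\,r^{1-d}\,d\Hd\le\frac{T(z)}2,
\end{equation}
where we used $H(\nu)\ge|\theta\cdot\nu|$. In particular,
\begin{equation}\label{Plow}
\mathcal P\ge1+\mathcal D/2 .
\end{equation}
The next two propositions are nonlinear versions of the Poincaré and Sobolev inequalities on $\partial K$.

\begin{proposition}\label{poincare}
It holds $\displaystyle\int(\sqrt f-1)^2d\mu\le\frac{14M^2}{d-1}\,\mathcal D$.
\end{proposition}
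\begin{proof}
Let $N(t):=|E\cup tK|=t^d+d\int_t^\infty v(r^M)r^{d-1}dr$. By Wulff's inequality,
\[
\frac1d\df(E\cup tK)\ge\Phi(t):=N(t)^{1-1/d}-t^{d-1}-(d-1)\int_t^\infty v(r^M)r^{d-2}dr .
\]
The function $\Phi$ is bounded, vanishes for large $t$, and satisfies
\[
-\Phi'(t)=(d-1)t^{d-2}\big(1-v(t^M)\big)\big(1-tN(t)^{-1/d}\big).
\]
For almost every $t$, $\df(E\cup tK)$ is the integral of $H(\nu)-\theta\cdot\nu$ over $\partial E\cap\{r>t\}$. Multiplying by $kt^{k-1}$ and integrating by parts, we obtain, with $z=t^M$,
\[
\mathcal D\ge\frac{d-1}M\int_0^\infty(1-v(z))\big(1-tN(t)^{-1/d}\big)dz .
\]
Now $t^{-d}N(t)\ge1+m$, where $m:=\frac dM\int_z^\infty v(y)\frac z{y^2}dy\le\frac dM\le2$. Moreover $1-(1+m)^{-1/d}\ge\frac m{d(1+m)}\ge\frac m{3d}$. Hence
\[
\iint_{z<y}(1-v(z))\,v(y)\,\frac z{y^2}\,dz\,dy\le\frac{3M^2}{d-1}\,\mathcal D .
\]
By \eqref{entry}, replacing $v$ by $\bar v$ increases the left side by at most $\mathcal D/4$. After this replacement it equals
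\[
\iint_{f(\theta')<f(\theta)}\frac{(f(\theta)-f(\theta'))^2}{2f(\theta)}\,d\mu(\theta)\,d\mu(\theta')\ge\frac12\Var(\sqrt f).
\]
As $M^2\ge d-1$, we get $\Var(\sqrt f)\le\frac{7M^2}{d-1}\mathcal D$. Finally, $\int f\,d\mu=1$ implies
\[
\int(\sqrt f-1)^2d\mu=2\Big(1-\int\sqrt f\,d\mu\Big)\le2\Var(\sqrt f).\qedhere
\]
\end{proof}

To control large values of $z$ we use the following lemma, proved in paragraph \ref{abpproof}.

\begin{lemma}\label{abp}
There is an absolute constant $c_1>0$ with the following property. Let $0<\delta\le\frac1{d-1}$, let $A\subset\partial K$ be open and nonempty, and let $F$ be a set of finite perimeter with $K\subset F\subset(1+3\delta)K$. Then
\[
\frac{c_1}{\mu(A)^{1/(d-1)}}\,\big|F\cap\{r>1+\delta,\ \theta\in A\}\big|\le\frac{\df(F)}{6(d-1)\delta}+|F\setminus K| .
\]
\end{lemma}

\begin{proposition}\label{tail}
It holds $\displaystyle\int_8^\infty z^{1/(d-1)}v(z)\,dz\le\frac{CM^2}{d-1}\,\mathcal D$.
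\end{proposition}
\begin{proof}
Take $\delta=2^{1/M}-1\in[\frac{\log2}M,\frac1M]$. For $z>0$ set
\[
F:=K\cup\big(z^{-1/M}E\cap4^{1/M}K\big),\qquad A:=\{f>2z\}.
\]
Then $F\subset(1+\delta)^2K\subset(1+3\delta)K$ and $\mu(A)\le1/z$. Every point of $F$ with $r>1+\delta$ has $\theta\in A$. Using $d-1<M$ and $d\le2M$, we find for almost every $z$
\[
\df(F)\le4d\,T(z),\qquad|F\setminus K|\le\frac{8d}M\bar v(z),\qquad|F\cap\{r>1+\delta\}|\ge\frac d{4M}\int_2^4v(zy)\,dy .
\]
Lemma \ref{abp} gives
\[
z^{1/(d-1)}\int_2^4v(zy)\,dy\le C\Big(\frac{M^2}{d-1}T(z)+\bar v(z)\Big),
\]
which is trivial if $A$ is empty. Integrate over $z>2$. The left side becomes at least $\frac18\int_8^\infty z^{1/(d-1)}v\,dz$. On the right side,
\[
\int_2^\infty\bar v\,dz=\int(f-2)_+d\mu\le2\int(\sqrt f-1)^2d\mu,
\]
and Proposition \ref{poincare} concludes.
\end{proof}

It remains to bound the volume. Let $\Theta(x):=x\log x-x+1$.

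\begin{lemma}\label{volume}
For every $Z\ge8$,
\[
\mathcal V^{1/(1+\eps)}\le1+\eps Z^\eps\int\Theta(\min\{f,Z\})\,d\mu+\int_Z^\infty(z^\eps-1)\,v\,dz .
\]
\end{lemma}
\begin{proof}
By concavity, \eqref{PV} and the normalization,
\begin{align*}
\mathcal V^{1/(1+\eps)}-1\le\frac{\mathcal V-1}{1+\eps}&=\int_0^\infty(v-\mathbf 1_{z<1})z^\eps dz-\int_0^\infty(\bar v-\mathbf 1_{z<1})dz\\
&\le\int_0^Z(\bar v-\mathbf 1_{z<1})(z^\eps-1)\,dz+\int_Z^\infty(z^\eps-1)\,v\,dz,
\end{align*}
where we used $v\le\bar v$. The first integral in the last line is $\int\big(\int_1^{\min\{f,Z\}}(z^\eps-1)dz\big)d\mu$. To conclude, note that $|z^\eps-1|\le\eps Z^\eps|\log z|$ on $(0,Z]$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec3}
Any origin-symmetric convex body is a Hausdorff limit of smooth ones. For fixed $u$, both sides of \eqref{ckn} pass to the limit, and so does $C_{rad}$. We may thus assume that $K$ is smooth. By Lemma \ref{reduction}, it suffices to prove \eqref{iso} when $M>d-1$.

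We apply Lemma \ref{volume} with $Z=8$. We have $\Theta(\min\{x,8\})\le C(\sqrt x-1)^2$ for all $x\ge0$. Since $\eps(d-1)\le1$, Bernoulli's inequality gives $z^\eps-1\le\eps(d-1)z^{1/(d-1)}$. Propositions \ref{poincare} and \ref{tail} now yield
\[
\mathcal V^{1/(1+\eps)}\le1+C\eps M^2\,\mathcal D=1+C\alpha^2(n-1)\,\mathcal D .
\]
If $\alpha^2(n-1)\le c:=\frac1{2C}$, then \eqref{Plow} shows that the right side is at most $\mathcal P$. \qed

\section{Proof of Theorems \ref{thmB} and \ref{thmC}}\label{sec4}
Throughout this section we write $\varrho=\varrho(K)$.

\subsection{Symmetry breaking above $\varrho$}
Let $g$ be smooth on $\partial K$, and test \eqref{ckn} with $u=U(re^{-g(\theta)})$. The radial integrals factor out. Optimizing in $U$, we see that symmetry implies
\begin{equation}\label{test}
\int e^{\alpha(n-p)g}H(\xi-\nabla g)^p\,d\mu\ge\Big(\int e^{\alpha ng}d\mu\Big)^{1-p/n}.
\end{equation}
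Here $H(\xi-\nabla g)=1+\frac12|\nabla_Kg|_K^2+O(|\nabla g|^3)$, because $\theta\cdot\nabla g=0$.

Suppose that symmetry holds along a sequence $n\to\infty$ with $\alpha^2(n-1)=\sigma$. Fix a smooth $\psi$ with $\int e^\psi d\mu=1$ and take $g=\psi/(\alpha n)$. Then \eqref{test} becomes
\[
1-\frac pn\int\psi e^\psi d\mu+\frac p{2\sigma n}\int|\nabla_K\psi|_K^2e^\psi d\mu+o\Big(\frac1n\Big)\ge1 .
\]
Hence $\sigma\Ent(e^\psi)\le2\mathcal E(e^{\psi/2})$ for all such $\psi$, and so $\sigma\le\varrho$. By Lemma \ref{monotone}, $\limsup_n\sigma_K(p,n)\le\varrho$.

\subsection{Symmetry below $\varrho$}
Fix $0<\sigma<\varrho$ and let $\alpha^2(n-1)=\sigma$, so that $\eps=\sigma/M^2$ and $M\to\infty$ as $n\to\infty$. We prove \eqref{iso} for large $n$. Let $\eta\in(0,1)$ and $Z\ge8$ be parameters, and set $I:=\int\Theta(\min\{f,Z\})d\mu$. We claim that, for $n$ larger than a number depending only on $K,\sigma,\eta,Z$,
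\begin{equation}\label{claim}
\mathcal P\ge1+\frac{\varrho\,\Theta(1/Z)}{(1+\eta)M^2}\,I .
\end{equation}

Let $\phi$ be a smooth function on $\partial K$ with values in $[1/Z,Z]$. Let $\Psi>0$ be the ground state solving
\[
-\frac2\varrho\Delta_K\Psi=(\log\phi-\lambda)\Psi,\qquad\lambda:=\max_{\int\psi^2d\mu=1}\Big(\int\psi^2\log\phi\,d\mu-\frac2\varrho\mathcal E(\psi)\Big).
\]
Clearly $|\lambda|\le\log Z$. From $\psi^2\log(\phi/\psi^2)\le\phi-\psi^2$ and \eqref{lsi} we also get
\begin{equation}\label{lambda}
\lambda\le\int(\phi-1)\,d\mu .
\end{equation}
By Harnack's inequality and elliptic estimates, the field $Y:=-\nabla_K\log\Psi$ is bounded in terms of $K$ and $Z$ only. It satisfies $\dv_\mu Y-|Y|_K^2=\frac\varrho2(\log\phi-\lambda)$. With $\beta:=\frac2{1+\eta}$, define the $0$-homogeneous field
\[
X:=\Big(1-\frac{\beta|Y|_K^2}{M^2}\Big)\theta+\frac\beta M\,Y .
\]
By Taylor's formula,
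\[
\|X\|=1-\Big(\beta-\frac{\beta^2}2\Big)\frac{|Y|_K^2}{M^2}+O\Big(\frac{|Y|_K^3}{M^3}\Big).
\]
Since $\beta<2$, for large $n$ we have $\|X\|\le1$ and $\|X-\theta\|\le\frac12$. By \eqref{div},
\[
\dv(r^kX)=Mr^{k-1}(1+G),\qquad G:=\frac{\varrho\,(\log\phi-\lambda)}{(1+\eta)M^2},
\]
and $|G|\le\frac12$ for large $n$.

We have $H(\nu)-X\cdot\nu\ge0$ on $\partial E$, and $H(\nu)-X\cdot\nu\ge\frac32|\theta\cdot\nu|$ on $\partial_-E$. Let $f_E(\theta)\le f(\theta)$ be the length of $\{z:z^{1/M}\theta\in E\}$, so that $\int(f-f_E)d\mu=\int(\bar v-v)dz$. The divergence theorem and the first inequality in \eqref{entry} give
\[
\mathcal P\ge\int f_E(1+G)\,d\mu+\frac32\int(f-f_E)\,d\mu\ge1+\int fG\,d\mu .
\]
Together with \eqref{lambda}, this yields
\[
\mathcal P\ge1+\frac{\varrho}{(1+\eta)M^2}\int(f\log\phi-\phi+1)\,d\mu .
\]
By dominated convergence, the same holds for $\phi=\min\{\max\{f,1/Z\},Z\}$. For this choice the integrand equals $\Theta(f)$ where $1/Z\le f\le Z$. It is at least $\Theta(Z)$ where $f>Z$, and at least $\Theta(1/Z)$ where $f<1/Z$. As $\Theta\le1$ on $[0,1]$, the claim \eqref{claim} follows.

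Taking a convex combination of \eqref{claim} and \eqref{Plow}, we obtain
\[
\mathcal P\ge1+\frac{(1-\eta)\varrho\,\Theta(1/Z)}{(1+\eta)M^2}\,I+\frac\eta2\,\mathcal D .
\]
For the volume, let $\gamma(Z):=\sup_{z\ge Z}z^{-1/(2d-2)}\log z$. If $\eps\le\frac1{2d-2}$, then $z^\eps-1\le\eps\gamma(Z)z^{1/(d-1)}$ for $z\ge Z$. Lemma \ref{volume} and Proposition \ref{tail} give
\[
\mathcal V^{1/(1+\eps)}\le1+\frac{\sigma Z^\eps}{M^2}\,I+C\sigma\gamma(Z)\,\mathcal D .
\]
As $Z\to\infty$, we have $\Theta(1/Z)\to1$ and $\gamma(Z)\to0$. Choosing first $\eta$ small, then $Z$ large and finally $n$ large, we get \eqref{iso} for all admissible sets. Thus $\liminf_n\sigma_K(p,n)\ge\varrho$, and Theorem \ref{thmB} is proved. \qed

\subsection{Upper bounds on $\varrho_d$}
For $0<t<1$ consider the truncated double pyramid
\[
Q:=\{(x_1,x')\in\R\times\R^{d-1}:|x_1|\le t,\ |x_1|+|x'|_\infty\le1\}.
\]
Its facet $\{x_1=t\}$ has area $a_0=2^{d-1}(1-t)^{d-1}$ and cone measure
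\[
\omega=\frac{ta_0}{d|Q|}=\frac{t(1-t)^{d-1}}{2(1-(1-t)^d)} .
\]
For $0\le s<t$, the polytopes $Q_s:=Q\cap\{x_1\le t-s\}$ have the same normal fan, and their vertices are affine in $s$. Hence their support functions are $h_Q-sw$, for a fixed difference of support functions $w$. This function equals $1$ at $e_1$ and vanishes at the other facet normals. Since $\frac d{ds}|Q_s|=-2^{d-1}(1-t+s)^{d-1}$, a second differentiation gives
\[
V(w,w,Q,\dots,Q)=-\frac{a_0}{d(1-t)} .
\]

Let $K_j\to Q$ be smooth origin-symmetric bodies, and let $\varphi_j:=t\,w(\xi)$ on $\partial K_j$. Surface area measures are weakly continuous, so the law of $\varphi_j$ converges to that of an indicator function with mean $\omega$. Mixed volumes are continuous, so \eqref{mixed} gives
\[
\mathcal E(\varphi_j)\to(d-1)\Big(\omega+\frac{t\omega}{1-t}\Big)=\frac{(d-1)\omega}{1-t}.
\]
We test \eqref{lsi} with $\omega+(1-2\omega)\varphi_j$, which is the optimal choice on a two-point space \cite{DS}. The entropy of its square converges to $\omega(1-\omega)(1-2\omega)\log\frac{1-\omega}\omega$. Therefore
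\begin{equation}\label{upper}
\varrho_d\le\frac{2(d-1)(1-2\omega)}{(1-t)(1-\omega)\log\frac{1-\omega}\omega}.
\end{equation}
Letting $t\to0$, we have $\omega\to\frac1{2d}$, and so
\[
\frac{\varrho_d}{d-1}\le\frac{4(d-1)}{(2d-1)\log(2d-1)} .
\]
The right side is smaller than $1$ for all $d\ge3$. Indeed, $5\log5>8$, $7\log7>12$, and $\log(2d-1)>2$ for $d\ge5$. If instead $t=1-1/e$, then $\log(1/\omega)=d+O(1)$, and \eqref{upper} gives $\limsup_d\varrho_d\le2e$.

\subsection{Lower bound on $\varrho_d$}
Let $K$ be smooth with $|K|=1$, and let $\varphi$ be smooth with $\int\varphi^2d\mu=1$. We identify $\partial K$ with the unit sphere through the Gauss map, and denote by $S_L$ the surface area measure of a convex body $L$. The even measure
\[
S^*:=\frac{2+\varphi(\theta)^2+\varphi(-\theta)^2}{8d}\,S_K
\]
satisfies $\int H\,dS^*=\frac12$.

Let $L$ maximize $|L|-\int h_L\,dS^*$ among origin-symmetric compact convex subsets of $K$. Comparing with $K$ gives $|L|\ge\frac12$. For an even continuous $\zeta\ge0$ and small $s>0$, the body
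\[
L_s:=\{y:y\cdot\nu\le h_L(\nu)-s\zeta(\nu)\text{ for all unit }\nu\}
\]
is a competitor, and $h_{L_s}\le h_L-s\zeta$. By Aleksandrov's variational lemma \cite[Lemma 7.5.3]{Sch}, $|L_s|=|L|-s\int\zeta\,dS_L+o(s)$. Maximality then gives $S_L\ge S^*$.

The absolutely continuous part of $S_L$ has density $\det R_{h_L}$, and the distributional Hessian of $h_L$ dominates its pointwise Hessian. Consider the Lipschitz function $u:=h_L(\xi)$, with values in $[0,1]$. By \eqref{trace} and the arithmetic-geometric mean inequality, in the sense of measures,
\[
\Delta_Ku+(d-1)u\ge(d-1)W,\qquad W:=\Big(\frac{1+\varphi^2}{8d}\Big)^{1/(d-1)} .
\]
Let $0<\eta\le\frac1{e-1}$ and $\Psi:=1+\eta-u$. Expanding $|\nabla_K\varphi-\varphi\nabla_K\log\Psi|_K^2\ge0$ and integrating by parts, we get
\[
\mathcal E(\varphi)\ge\int\varphi^2\,\frac{-\Delta_K\Psi}\Psi\,d\mu\ge(d-1)\int\varphi^2\,\frac{W-u}{1+\eta-u}\,d\mu .
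\]
The last fraction is monotone in $u$, so it is at least $\min\{\frac W{1+\eta},\frac{W-1}\eta\}$. Now $W\ge e\log W$, $W-1\ge\log W$ and $\frac e{1+\eta}\le\frac1\eta$. It follows that
\[
(d-1)\frac{W-u}{1+\eta-u}\ge\frac e{1+\eta}\log(1+\varphi^2)-\frac{\log(8d)}\eta .
\]
By homogeneity, every smooth $\varphi$ therefore satisfies
\[
\Ent(\varphi^2)\le\frac{1+\eta}e\Big(\mathcal E(\varphi)+\frac{\log(8d)}\eta\int\varphi^2d\mu\Big).
\]
Rothaus's lemma \cite[Lemma 5.1.4]{BGL} states that
\[
\Ent(\varphi^2)\le\Ent\Big(\big(\varphi-\textstyle\int\varphi\,d\mu\big)^2\Big)+2\Var(\varphi).
\]
Combining the last two inequalities with \eqref{gap}, we obtain
\[
\frac2{\varrho(K)}\le\frac{1+\eta}e\Big(1+\frac{\log(8d)}{\eta(d-1)}\Big)+\frac2{d-1}.
\]
The choice $\eta=d^{-1/2}$ gives $\liminf_d\varrho_d\ge2e$, and Theorem \ref{thmC} is proved. \qed

\section{Appendix}
\subsection{Proof of Lemma \ref{abp}}\label{abpproof}
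Set $s:=6\delta$ and $\Lambda:=c_1\mu(A)^{-1/(d-1)}$. Let $0\le\chi\le1$ be a continuous function with compact support in $\{r>1+\delta,\ \theta\in A\}$, and define
\[
\kappa:=(d-1)\Big(\frac1r-s+s\Lambda\chi\Big),\qquad J(F):=P(F)-\int_F\kappa\,dx .
\]
Thus $J(F)=\df(F)+(d-1)s\big(|F|-\Lambda\int_F\chi\,dx\big)$. By the direct method, $J$ has a minimizer $F_0$ among the sets with $K\subset F\subset(1+3\delta)K$. Let $\Sigma$ be the support of the measure $\mathbf 1_{F_0}dx$, and let $h$ be its support function.

We will show that $\Sigma\subset(1+\delta)K$ if $c_1$ is small. Then $\chi$ vanishes on $F_0$, so that $J(F)\ge J(F_0)\ge(d-1)s|K|$ for every competitor $F$. Letting $\chi$ increase to the indicator function of $\{r>1+\delta,\ \theta\in A\}$ gives the lemma.

\smallskip
\emph{Step 1: a curvature bound.} Let $\nu$ be a unit vector at which $h$ is twice differentiable in the sense of Alexandrov. The point $x:=\nabla h(\nu)$ belongs to $\Sigma$. We claim that, if $x\notin K$, then $R_h$ is positive definite and
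\begin{equation}\label{visc}
\tr(R_HR_h^{-1})\le\kappa(x).
\end{equation}
We follow the classical argument showing that minimizing boundaries are viscosity solutions \cite{CaCo}.

Choose orthonormal coordinates $(y',y_d)$ centered at $x$ with $\nu=e_d$, and fix a matrix $R>R_h$. For $y\in\Sigma$ and small $\zeta\in\R^{d-1}$,
\[
y'\cdot\zeta+y_d\le\tfrac12\zeta\cdot R_h\zeta+o(|\zeta|^2).
\]
Taking $\zeta=R^{-1}y'$ shows that $\phi(y):=y_d+\frac12y'\cdot R^{-1}y'$ is negative on $\Sigma\cap\overline B\setminus\{x\}$, for a small ball $B$ centered at $x$ and disjoint from $K$. The field $X:=\nabla H(\nabla\phi)$ takes values in $K$, and $\dv X(x)=\tr(R_HR^{-1})$.

Suppose that this number exceeds $\kappa(x)$, and shrink $B$ so that $\dv X>\kappa$ in $B$. For small $\tau>0$, the set $U:=F_0\cap B\cap\{\phi>-\tau\}$ has positive measure and is, up to a null set, compactly contained in $B$. We have $X\cdot\nu_{F_0}\le H(\nu_{F_0})$ on $\partial^*F_0$, and $X\cdot\nabla\phi=H(\nabla\phi)$. So the Gauss-Green formula gives, for almost every such $\tau$,
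\[
P(F_0)-P(F_0\setminus U)\ge\int_U\dv X\,dx>\int_U\kappa\,dx .
\]
This contradicts minimality. Hence $\tr(R_HR^{-1})\le\kappa(x)$ for all $R>R_h$, and the claim follows because $R_H$ is positive definite.

\smallskip
\emph{Step 2: a body of translations.} Assume by contradiction that $\Sigma\not\subset(1+\delta)K$. Define
\[
w:=\frac{(1+s)H-h}s,\qquad L:=\{y:y\cdot\nu\le w(\nu)\text{ for all }\nu\}=\{y:\Sigma+sy\subset(1+s)K\}.
\]
From $H\le h\le(1+\frac s2)H$ we get $\frac12K\subset L\subset K$. By assumption, there is a unit vector $\nu_0$ with $h(\nu_0)\ge(1+\delta)H(\nu_0)$, that is $w(\nu_0)\le\frac56H(\nu_0)$. Since $K$ is symmetric, $K\setminus L$ contains the interior of $\frac{11}{12}\nabla H(\nu_0)+\frac1{12}K$. So $2^{-d}\le|L|\le1-12^{-d}$, and Minkowski's first inequality gives
\begin{equation}\label{mink}
\int(H-h_L)\,dS_L\ge d|L|^{1-1/d}\big(1-|L|^{1/d}\big)\ge24^{-d}.
\end{equation}

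\smallskip
\emph{Step 3: the contact set.} Let $\Gamma$ be the set of unit vectors where $h_L=w$. Every $y\in\partial L$ satisfies $y\cdot\nu=w(\nu)$ for some $\nu\in\Gamma$, which is then a normal to $L$ at $y$. At each point of $\Gamma$, the function $w$ is touched from below by a linear function. It is also touched from above by $\frac{1+s}sH$ minus a linear function, because $h$ is convex. As usual in the ABP method \cite[Chapter 3]{CC}, $w$ is therefore differentiable on $\Gamma$, and $\nabla w$ is a Lipschitz map from $\Gamma$ onto $\partial L$. Moreover, $R_w\ge0$ almost everywhere on $\Gamma$. By the area formula,
\begin{equation}\label{area}
\int(H-h_L)\,dS_L\le\int_{\Gamma\cap\{h>H\}}(H-w)\det R_w\,d\nu .
\end{equation}

For almost every $\nu\in\Gamma\cap\{h>H\}$, Step 1 applies at $x=\nabla h(\nu)$. Let $k_1,\dots,k_{d-1}$ be the eigenvalues of $R_HR_h^{-1}$. Since $sR_w=(1+s)R_H-R_h\ge0$, the numbers $(1+s)k_i-1$ are nonnegative. By \eqref{visc} and $\|x\|>1$, their average is at most
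\[
(1+s)\big(1-s+s\Lambda\chi(x)\big)-1=-s^2+s(1+s)\Lambda\chi(x).
\]
Hence $\chi(x)>0$, so that $x/\|x\|\in A$. By the arithmetic-geometric mean inequality and $s\le6$,
\[
\det R_w=\det R_h\prod_{i=1}^{d-1}\frac{(1+s)k_i-1}s\le(7\Lambda)^{d-1}\det R_h .
\]
We also have $H-w\le h$. The measure $\frac1dh\det R_h\,d\nu$ is the absolutely continuous part of the cone volume measure of the convex hull of $\Sigma$. On the directions considered, its mass is thus at most
\[
\big|(1+3\delta)K\cap\{\theta\in A\}\big|\le e^6\mu(A).
\]
Combining this with \eqref{mink} and \eqref{area}, we reach
\[
24^{-d}\le d\,e^6(7\Lambda)^{d-1}\mu(A)=d\,e^6(7c_1)^{d-1}.
\]
This is false for all $d\ge2$ if $c_1$ is a small enough absolute constant. \qed

\subsection{Symmetry breaking in the plane}\label{plane}
Let $d=2$ and $p=1$. For $0<k<1$, the choice $\alpha=1-k$, $n=\frac2{1-k}$ gives $l=0$ and $\alpha^2(n-1)=1-k^2<1$. Identify $\R^2$ with $\mathbb C$, and let $K$ be bounded by the curve $x(\vartheta)=(1+\tau\cos4\vartheta)e^{i\vartheta}$. It is a smooth origin-symmetric body for small $|\tau|$.

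Fix $t=\frac12$. The sets $K+t$ and $K$ have the same area, and the difference of their weighted perimeters is
\[
\int_0^{2\pi}\big(\|x(\vartheta)+t\|^k-1\big)|x(\vartheta)|^2d\vartheta=kI(\tau)+O(k^2),\qquad I(\tau):=\int_0^{2\pi}|x(\vartheta)|^2\log\|x(\vartheta)+t\|\,d\vartheta .
\]
We have $I(0)=0$ and
\[
I'(0)=\int_0^{2\pi}\Big[\cos4\vartheta\,\Big(2\log|1+te^{-i\vartheta}|+\operatorname{Re}\frac1{1+te^{-i\vartheta}}\Big)-\cos\big(4\arg(e^{i\vartheta}+t)\big)\Big]d\vartheta .
\]
The last cosine is the real part of $\zeta^2(\zeta+t)^2/(1+t\zeta)^2$ at $\zeta=e^{i\vartheta}$, so it has mean zero. Expanding the other terms in Fourier series gives $I'(0)=-\frac\pi2t^4+\pi t^4>0$.

Thus $I(\tau)<0$ for small $\tau<0$, and for small $k$ the set $K+t$ has smaller weighted perimeter than $K$. Approximating its indicator function by Lipschitz functions vanishing near the origin, we conclude that $C_{opt}>C_{rad}$. \qed

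\end{document}
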